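\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Automorphic pairs of distributions on $\bR$,\\
and Cauchy integrals on vertical strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Miyazaki's theorem, which characterizes automorphic
pairs of distributions on $\bR$ by the analytic properties of their Dirichlet
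series. We write the failure of automorphy as an integral over the boundary of a
vertical strip, and read off both directions of the theorem from one elementary
lemma of Morera type. The same argument gives a sharper estimate on vertical
strips.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The aim of this paper is to simplify the proof of the correspondence between
automorphic pairs of distributions on $\bR$ and Dirichlet series. Such pairs go
back to Suzuki \cite{Suzuki}, who attached Dirichlet series to them and proved
functional equations. Miyazaki \cite[Theorem 2.2]{Miyazaki} turned this result
into an equivalence. His theorem is the first main result of \cite{Miyazaki},
and it is the one that we prove here. It is combined in \cite{Miyazaki} with a
study of principal series representations to obtain Weil type converse theorems
for Maass forms. We do not revisit those applications.

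Let us recall the theorem; the precise statement is in \S \ref{sec:main}. An
automorphic pair consists of two Fourier series $T_{\alpha_1}$ and
$T_{\alpha_2}$, with coefficients of polynomial growth, which satisfy the
summation formula
\[
T_{\alpha_1}(f)=T_{\alpha_2}(f_{\mu,\nu,\infty})
\qquad (f\in C_0^\infty(\bR^\times)).
\]
Here $f_{\mu,\nu,\infty}(x)$ is $f(-1/x)$ times an automorphic factor. The
theorem says that this formula holds exactly when the completed Dirichlet series
of $\alpha_1$ and $\alpha_2$ have four properties: meromorphic continuation, a
functional equation, prescribed polar parts for certain combinations, and a
growth bound on vertical strips.

The original proof occupies \S\S 3--5 of \cite{Miyazaki}. It derives the first
three properties from zeta integrals and the local functional equation. For the
growth bound it takes from \cite[Lemma 4.30]{Kimura} a special test function
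whose Mellin transform has a lower bound. This function does not have compact
support, so the local functional equation and the continuation of the zeta
integral must both be extended to it by truncation estimates. The converse is
proved separately, by Mellin inversion and the Phragm\'en--Lindel\"of theorem.
Zeta integrals are also the method of Miyazaki, Sato, Sugiyama and Ueno
\cite{MSSU}, who treat integral and half-integral weights. Miller and Schmid
\cite{MS} pass from automorphic distributions to functional equations by another
route, their theory of distributions vanishing to infinite order. For recent
work on the related equivalence between functional equations of Hecke type and
identities of Vorono\"{\i} type, see \cite{RSV}.

Let us explain our proof. Take arbitrary $\alpha_1$ and $\alpha_2$, and let $f$
be supported in a half line. We show that
\begin{equation}
\label{eqn:intro}
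T_{\alpha_1}(f)-T_{\alpha_2}(f_{\mu,\nu,\infty})
=\frac{1}{2\pi i}\int_{C}H(s)\Phi_f(s)\,ds,
\end{equation}
where $C$ is the boundary of a wide vertical strip and $\Phi_f$ is a Mellin
transform of $f$. The function $H$ is defined only on a right and a left half
plane. Up to an explicit rational function, it is one side of the functional
equation on the former and the other side on the latter. The four properties
amount to saying that $H$ extends to an entire function of suitable growth. If
the integrals (\ref{eqn:intro}) all vanish, a single Cauchy integral provides
this extension together with a polynomial bound. Conversely, if the extension
exists, the integrals vanish by Cauchy's theorem. Thus we need no zeta
integrals, no special test function and no truncation. Beyond basic real and
complex analysis, we quote only two classical formulas for the Gamma function.

The ingredients have well-known ancestors. Lemma \ref{lem:fourier} is the Mellin
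inverse of the local functional equation, and the resulting formula
(\ref{eqn:parseval}) is a Parseval identity like those in \cite[\S 4]{MS}.
Deriving a summation formula by a shift of contour is classical \cite{Ferrar},
and is also the basis of the converse in \cite{Miyazaki}. We justify the shift
with a damping factor, which is the device of Phragm\'en and Lindel\"of.
Representing a functional by a function holomorphic outside a strip, modulo
entire functions, is the idea behind the tempered ultradistributions of
Sebasti\~ao e Silva \cite{Silva}, and Lemma \ref{lem:morera} is a statement of
that kind. The smoothed Cauchy kernel in its proof is familiar from approximate
functional equations \cite[\S 5.2]{IK}. What we add is the reduction of the
whole theorem to this lemma by means of (\ref{eqn:intro}).

\subsection*{Notation}

We write $i=\sqrt{-1}$, and complex powers take their principal values. For an
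open set $S\subset\bR$, the space of smooth functions on $\bR$ with compact
support in $S$ is $C_0^\infty(S)$. The letter $\varepsilon$ stands for $\pm1$,
abbreviated to $\pm$ in subscripts.

A \emph{vertical strip} is a set $\sigma_1\leq\re(s)\leq\sigma_2$ with
$\sigma_1,\sigma_2\in\bR$. We call a function on an open set $U\subset\bC$
\emph{moderate} if it is holomorphic and, on each vertical strip contained in
$U$, is $O((1+|s|)^A)$ for some $A\geq0$ depending on the strip. We write
$\int_{(\sigma)}$ for the integral upward along $\re(s)=\sigma$. For $\sigma>0$,
let $C_\sigma$ be the positively oriented boundary of the strip
$|\re(s)|\leq\sigma$, so that
$\int_{C_\sigma}=\int_{(\sigma)}-\int_{(-\sigma)}$.

\section{Main results}
\label{sec:main}

This section contains the definitions, which are those of \cite{Miyazaki}, and
the statement of the theorem.

\subsection{Automorphic pairs of distributions on $\bR$}

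A \emph{shifted lattice} is a set $L=u_1+u_2\bZ$ with $u_1\in\bR$ and
$u_2\in\bR^\times$. Let $\mathfrak{M}(L)$ be the space of functions
$\alpha\colon L\to\bC$ such that $\alpha(l)=O(|l|^r)$ $(|l|\to\infty)$ for some
$r$. We put $\alpha(0)=0$ when $0\notin L$. Each $\alpha\in\mathfrak{M}(L)$
defines a distribution
\[
T_\alpha(f)=\sum_{l\in L}\alpha(l)\cF(f)(l),\qquad
\cF(f)(y)=\int_{\bR}f(x)e^{2\pi ixy}\,dx\qquad(f\in C_0^\infty(\bR)).
\]
For $\mu,\nu\in\bC$ and $f\in C_0^\infty(\bR^\times)$, put
\[
J_{\mu,\nu}(x)=e^{-\sgn(x)\pi i\mu/2}|x|^{-2\nu-1},\qquad
f_{\mu,\nu,\infty}(x)=J_{\mu,\nu}(x)f(-1/x).
\]
Given shifted lattices $L_1$ and $L_2$, the space $\cA(L_1,L_2;J_{\mu,\nu})$ of
\emph{automorphic pairs} consists of all $(T_{\alpha_1},T_{\alpha_2})$ with
$\alpha_j\in\mathfrak{M}(L_j)$ such that
\begin{equation}
\label{eqn:automorphy}
T_{\alpha_1}(f)=T_{\alpha_2}(f_{\mu,\nu,\infty})
\qquad(f\in C_0^\infty(\bR^\times)).
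\end{equation}

\subsection{Dirichlet series associated with automorphic pairs}

For $\alpha\in\mathfrak{M}(L)$ and large $\re(s)$, put
\[
\xi_\pm(\alpha;s)=\sum_{l\in L,\ \pm l>0}\frac{\alpha(l)}{|l|^s},\qquad
\Xi_\pm(\alpha;s)=(2\pi)^{-s}\Gamma(s)\xi_\pm(\alpha;s).
\]
Throughout the paper we write $k=1-2\nu$ and
\[
\mathrm{E}(s)=\begin{pmatrix}e^{\pi is/2}&e^{-\pi is/2}\\
e^{-\pi is/2}&e^{\pi is/2}\end{pmatrix},\qquad
\Sigma_\mu=\begin{pmatrix}0&e^{\pi i\mu/2}\\ e^{-\pi i\mu/2}&0\end{pmatrix}.
\]
The theorem involves the following conditions on
$\alpha_1\in\mathfrak{M}(L_1)$ and $\alpha_2\in\mathfrak{M}(L_2)$. The
estimates are meant uniformly as $|s|\to\infty$ in the strip.
\begin{description}
\item[{\normalfont [D1]}]
Both $\Xi_\pm(\alpha_1;s)$ continue meromorphically to $\bC$, the function
\[
\mathrm{E}(s)\begin{pmatrix}\Xi_+(\alpha_1;s)\\ \Xi_-(\alpha_1;s)\end{pmatrix}
+\frac{\alpha_1(0)}{s}\begin{pmatrix}1\\1\end{pmatrix}
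-\frac{\alpha_2(0)}{s-k}\,\Sigma_\mu\begin{pmatrix}1\\1\end{pmatrix}
\]
is entire, and
\[
\mathrm{E}(s)\begin{pmatrix}\Xi_+(\alpha_1;s)\\ \Xi_-(\alpha_1;s)\end{pmatrix}
=\Sigma_\mu\mathrm{E}(k-s)
\begin{pmatrix}\Xi_+(\alpha_2;k-s)\\ \Xi_-(\alpha_2;k-s)\end{pmatrix}.
\]
\item[{\normalfont [D2-1]}]
On each vertical strip,
$\Xi_\pm(\alpha_1;s)=O\bigl(e^{-\pi|\im(s)|/2+\sqrt{|\im(s)|}}\bigr)$.
\item[{\normalfont [D2-2]}]
On each vertical strip, $\Xi_\pm(\alpha_1;s)=O(e^{|s|^{c_0}})$ for some $c_0>0$
depending on the strip.
\end{description}

\begin{thm}[{Miyazaki \cite[Theorem 2.2]{Miyazaki}}]
\label{thm:main}
Let $\mu,\nu\in\bC$. For $j=1,2$, let $L_j$ be a shifted lattice and let
$\alpha_j\in\mathfrak{M}(L_j)$.\\[1mm]
(i) If $(T_{\alpha_1},T_{\alpha_2})\in\cA(L_1,L_2;J_{\mu,\nu})$, then
{\normalfont [D1]} and {\normalfont [D2-1]} hold.\\[1mm]
(ii) If {\normalfont [D1]} and {\normalfont [D2-2]} hold, then
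$(T_{\alpha_1},T_{\alpha_2})\in\cA(L_1,L_2;J_{\mu,\nu})$.
\end{thm}

We prove (i) in \S \ref{subsec:direct} and (ii) in \S \ref{subsec:converse}.
In (i) we obtain more than [D2-1]: for each vertical strip there is $A\geq0$
such that
\begin{equation}
\label{eqn:sharp}
\Xi_\pm(\alpha_1;s)=O\bigl(|s|^Ae^{-\pi|\im(s)|/2}\bigr)\qquad(|s|\to\infty)
\end{equation}
uniformly on the strip.

\section{Preparation}
\label{sec:prep}

\subsection{Test functions}

Let $\cD_\varepsilon=C_0^\infty(\{x\in\bR\mid\varepsilon x>0\})$, so that
$C_0^\infty(\bR^\times)=\cD_+\oplus\cD_-$. Put
\[
\Phi_f(s)=\int_\bR f(x)|x|^{-s}\,dx,\qquad
\cP=\{\Phi_f\mid f\in\cD_+\}=\{\Phi_f\mid f\in\cD_-\}.
\]
The space $\cP$ has the following two properties.
\begin{description}
\item[{\normalfont [P1]}]
Every $\Phi\in\cP$ is entire, and is $O((1+|s|)^{-n})$ on every vertical strip
for every $n$.
\item[{\normalfont [P2]}]
If $\Phi\in\cP$, $t>0$ and $w\in\bC$, then $s\mapsto t^{s-w}\Phi(s-w)$ is in
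$\cP$.
\end{description}
Indeed, for $f\in\cD_+$ the function $\Phi_f$ is entire and bounded on vertical
strips, and integration by parts gives $s\Phi_f(s)=\Phi_{(xf)'}(s)$. Iterating,
we get [P1]. For $\Phi=\Phi_f$, the function in [P2] is $\Phi_g$ with
$g(x)=t|x|^wf(tx)$.

We quote the Cahen--Mellin formula
\begin{equation}
\label{eqn:cahen}
e^{-z}=\frac{1}{2\pi i}\int_{(\sigma)}\Gamma(s)z^{-s}\,ds
\qquad(\sigma>0,\ \re(z)>0)
\end{equation}
and Stirling's estimate
$\Gamma(s)=O\bigl((1+|s|)^{\re(s)-1/2}e^{-\pi|\im(s)|/2}\bigr)$, which holds on
every vertical strip in $\re(s)>0$. Since
$|z^{-s}|=|z|^{-\re(s)}e^{\im(s)\arg z}$, on such a strip we have
\begin{equation}
\label{eqn:stirling}
\Gamma(s)z^{-s}=O\bigl((1+|s|)^{\re(s)-1/2}|z|^{-\re(s)}\bigr)
\end{equation}
uniformly for all $z\neq0$ with $\re(z)\geq0$.

\begin{lem}
\label{lem:fourier}
For $f\in\cD_\varepsilon$, $y\in\bR^\times$ and $\sigma>0$, we have
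\[
\cF(f)(y)=\frac{1}{2\pi i}\int_{(\sigma)}
\Gamma(s)(-2\pi i\varepsilon y)^{-s}\Phi_f(s)\,ds.
\]
\end{lem}
\begin{proof}
For $\re(z)>0$, the formula (\ref{eqn:cahen}) at $z|x|$ and Fubini's theorem give
\[
\int_\bR f(x)e^{-z|x|}\,dx
=\frac{1}{2\pi i}\int_{(\sigma)}\Gamma(s)z^{-s}\Phi_f(s)\,ds.
\]
By (\ref{eqn:stirling}), [P1] and dominated convergence, both sides are
continuous on $\{z\neq0\mid\re(z)\geq0\}$. Now take $z=-2\pi i\varepsilon y$.
\end{proof}

\subsection{A lemma of Morera type}

\begin{lem}
\label{lem:morera}
Let $\sigma_0>0$, and let $H$ be a moderate function on
$U=\{s\in\bC\mid|\re(s)|>\sigma_0\}$. The following conditions are equivalent.
\begin{enumerate}
\item[{\normalfont (a)}]
$\int_{C_\sigma}H(s)\Phi(s)\,ds=0$ for all $\Phi\in\cP$ and $\sigma>\sigma_0$.
\item[{\normalfont (b)}]
$H$ extends to a moderate function on $\bC$.
\item[{\normalfont (c)}]
$H$ extends to an entire function which, on each vertical strip, is
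$O(e^{|s|^c})$ for some $c>0$ depending on the strip.
\end{enumerate}
\end{lem}
\begin{proof}
First, we derive (b) from (a). Fix any $K\in\cP$ with $K(0)=1$, and put
\[
I_\sigma(w)=\frac{1}{2\pi i}\int_{C_\sigma}H(s)\frac{K(s-w)}{s-w}\,ds
\qquad(\sigma>\sigma_0,\ |\re(w)|\neq\sigma).
\]
Let $\sigma_0<\tau<|\re(w)|$. For $s\in C_\tau$ we have
\[
\frac{1}{s-w}=-\int_1^\infty t^{s-w}\frac{dt}{t}
\qquad\text{or}\qquad
\frac{1}{s-w}=\int_0^1t^{s-w}\frac{dt}{t},
\]
according as $\re(w)>\tau$ or $\re(w)<-\tau$. Insert this in $I_\tau(w)$. The
double integral converges absolutely by [P1], and for each $t$ the integral over
$s$ vanishes by [P2] and (a). Hence $I_\tau(w)=0$.

Now let $\sigma=\sigma_0+2$ and $\sigma_0<|\re(w)|<\sigma$, and choose $\tau$ as
above. The contour $C_\sigma-C_\tau$ is the positively oriented boundary of two
vertical strips in $U$, one of which contains $w$. The integrand decays rapidly
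on them, so the residue theorem gives
\[
I_\sigma(w)=I_\sigma(w)-I_\tau(w)=H(w).
\]
Since $I_\sigma$ is holomorphic on all of $|\re(w)|<\sigma$, it extends $H$ to an
entire function. As $H$ is moderate on $U$, it remains to bound $I_\sigma(w)$
for $|\re(w)|\leq\sigma_0+1$. Take $A\geq0$ with $H(s)=O((1+|s|)^A)$ on
$C_\sigma$. For $s\in C_\sigma$ we have $|s-w|\geq1$ and
$1+|s|\leq(1+|w|)(1+|s-w|)$. Therefore [P1] gives
\[
I_\sigma(w)
=O\left((1+|w|)^A\int_{C_\sigma}(1+|s-w|)^A|K(s-w)|\,|ds|\right)
=O\bigl((1+|w|)^A\bigr).
\]

Clearly (b) implies (c). Finally, we derive (a) from (c). Take $c$ for the strip
$|\re(s)|\leq\sigma$, and let $N>c$ be a multiple of $4$. As $|s|\to\infty$ in
this strip, $s/|s|$ approaches $\pm i$, so $\re(s^N)\geq|s|^N/2$ for large
$|s|$. Thus, for $\delta>0$, the entire function $H(s)\Phi(s)e^{-\delta s^N}$
decays rapidly on the strip, and Cauchy's theorem gives
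\[
\int_{C_\sigma}H(s)\Phi(s)e^{-\delta s^N}\,ds=0.
\]
On $C_\sigma$, the function $H\Phi$ is integrable and $\re(s^N)$ is bounded
below. Letting $\delta\to0$, we obtain (a) by dominated convergence.
\end{proof}

\section{Dirichlet series}
\label{sec:DS}

We now prove Theorem \ref{thm:main}. Fix $r\geq0$ such that
$\alpha_j(l)=O(|l|^r)$ $(|l|\to\infty)$ for $j=1,2$, and put
$\sigma_0=r+1+|k|$.

\subsection{A contour integral for the failure of automorphy}

For $j=1,2$ and $\re(s)>r+1$, put
\begin{equation}
\label{eqn:def_M}
\begin{split}
M_\varepsilon(\alpha_j;s)
&=\sum_{0\neq l\in L_j}\alpha_j(l)\,\Gamma(s)(-2\pi i\varepsilon l)^{-s}\\
&=e^{\varepsilon\pi is/2}\,\Xi_+(\alpha_j;s)
+e^{-\varepsilon\pi is/2}\,\Xi_-(\alpha_j;s).
\end{split}
\end{equation}
These functions are moderate on $\re(s)>r+1$ by (\ref{eqn:stirling}). Put also
\[
\eta_\varepsilon=e^{\varepsilon\pi i\mu/2},\qquad
R_\varepsilon(s)=\frac{\alpha_1(0)}{s}-\frac{\eta_\varepsilon\alpha_2(0)}{s-k}.
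\]
Read row by row, the two displayed assertions of [D1] state that, for
$\varepsilon=\pm1$,
\begin{equation}
\label{eqn:rows}
M_\varepsilon(\alpha_1;s)+R_\varepsilon(s)\ \text{is entire},\qquad
M_\varepsilon(\alpha_1;s)=\eta_\varepsilon M_{-\varepsilon}(\alpha_2;k-s).
\end{equation}
Without assuming any relation between $\alpha_1$ and $\alpha_2$, we define a
moderate function $H_\varepsilon$ on $|\re(s)|>\sigma_0$ by
\[
H_\varepsilon(s)=R_\varepsilon(s)+
\begin{cases}
M_\varepsilon(\alpha_1;s)&\text{if }\re(s)>\sigma_0,\\
\eta_\varepsilon M_{-\varepsilon}(\alpha_2;k-s)&\text{if }\re(s)<-\sigma_0.
\end{cases}
\]

\begin{prop}
\label{prop:defect}
For $f\in\cD_\varepsilon$ and $\sigma>\sigma_0$, we have
\[
T_{\alpha_1}(f)-T_{\alpha_2}(f_{\mu,\nu,\infty})
=\frac{1}{2\pi i}\int_{C_\sigma}H_\varepsilon(s)\Phi_f(s)\,ds.
\]
In particular, (\ref{eqn:automorphy}) holds if and only if both $H_+$ and $H_-$
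satisfy the condition {\normalfont (a)} of Lemma \ref{lem:morera}.
\end{prop}
\begin{proof}
Multiply the formula of Lemma \ref{lem:fourier} at $y=l$ by $\alpha_1(l)$, and
sum over $0\neq l\in L_1$. Since $\sum_{l\neq0}|\alpha_1(l)||l|^{-\sigma}$
converges, (\ref{eqn:stirling}) and [P1] allow us to sum under the integral. We
get
\begin{equation}
\label{eqn:parseval}
T_{\alpha_1}(f)=\alpha_1(0)\Phi_f(0)
+\frac{1}{2\pi i}\int_{(\sigma)}M_\varepsilon(\alpha_1;s)\Phi_f(s)\,ds.
\end{equation}
The function $g=f_{\mu,\nu,\infty}$ is in $\cD_{-\varepsilon}$, and the
substitution $x\to-1/x$ gives
\[
\Phi_g(s)=\eta_\varepsilon\int_\bR f(x)|x|^{s+2\nu-1}\,dx
=\eta_\varepsilon\Phi_f(k-s).
\]
The formula (\ref{eqn:parseval}) holds equally for $\alpha_2$, $g$ and
$-\varepsilon$ on the line $\re(s)=\sigma+\re(k)$, since $\sigma+\re(k)>r+1$.
After the substitution $s\to k-s$, it reads
\[
T_{\alpha_2}(g)=\eta_\varepsilon\alpha_2(0)\Phi_f(k)
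+\frac{1}{2\pi i}\int_{(-\sigma)}
\eta_\varepsilon M_{-\varepsilon}(\alpha_2;k-s)\Phi_f(s)\,ds.
\]
Subtract this from (\ref{eqn:parseval}). The assertion follows, because the
residue theorem gives
\[
\alpha_1(0)\Phi_f(0)-\eta_\varepsilon\alpha_2(0)\Phi_f(k)
=\frac{1}{2\pi i}\int_{C_\sigma}R_\varepsilon(s)\Phi_f(s)\,ds,
\]
whether or not $k=0$.
\end{proof}

\subsection{Functional equations and the estimate on vertical strips}
\label{subsec:direct}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Proposition \ref{prop:defect} and Lemma \ref{lem:morera}, each
$H_\varepsilon$ extends to a moderate function on $\bC$. Then
$H_\varepsilon-R_\varepsilon$ is a meromorphic continuation of both
$M_\varepsilon(\alpha_1;s)$ and
$\eta_\varepsilon M_{-\varepsilon}(\alpha_2;k-s)$, and (\ref{eqn:rows}) holds.
Solving (\ref{eqn:def_M}) for $\Xi_\pm$, we find
\[
\Xi_\pm(\alpha_j;s)
=\frac{e^{\pi is/2}M_\pm(\alpha_j;s)-e^{-\pi is/2}M_\mp(\alpha_j;s)}
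{2i\sin(\pi s)}\qquad(j=1,2).
\]
Hence these four functions continue meromorphically to $\bC$, and [D1] holds. On
a vertical strip,
$M_\varepsilon(\alpha_1;s)=H_\varepsilon(s)-R_\varepsilon(s)$ has polynomial
growth as $|s|\to\infty$. Since $|\sin(\pi s)|\geq\sinh(\pi|\im(s)|)$, the same
formula gives (\ref{eqn:sharp}), and hence [D2-1].
\end{proof}

\subsection{The converse theorem}
\label{subsec:converse}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By [D1] we have (\ref{eqn:rows}), so
$M_\varepsilon(\alpha_1;s)+R_\varepsilon(s)$ is an entire extension of
$H_\varepsilon$. By [D2-2] and (\ref{eqn:def_M}), it is $O(e^{|s|^{c_0+1}})$ on
each vertical strip, with the constant $c_0$ of that strip. Thus $H_+$ and $H_-$
satisfy the condition (c) of Lemma \ref{lem:morera}, and hence (a). Proposition
\ref{prop:defect} now gives (\ref{eqn:automorphy}).
\end{proof}

\begin{rem}
The proof uses $L_j$ and the growth of $\alpha_j$ only through the convergence
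of $\sum_{0\neq l\in L_j}|\alpha_j(l)||l|^{-\sigma}$ for all large $\sigma$.
Under this hypothesis, Theorem \ref{thm:main} and (\ref{eqn:sharp}) hold for
arbitrary countable subsets $L_1$ and $L_2$ of $\bR$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Ferrar}
W.~L. Ferrar,
Summation formulae and their relation to Dirichlet's series,
\emph{Compositio Math.} \textbf{1} (1935), 344--360.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski,
\emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem{Kimura}
T.~Kimura,
\emph{Introduction to Prehomogeneous Vector Spaces},
Transl. Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem{MS}
S.~D. Miller and W.~Schmid,
Distributions and analytic continuation of Dirichlet series,
\emph{J. Funct. Anal.} \textbf{214} (2004), 155--220; arXiv:math/0403030.

\bibitem{Miyazaki}
T.~Miyazaki,
Automorphic pairs of distributions on $\bR$ and Maass forms of real weight,
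\emph{Funct. Approx. Comment. Math.} \textbf{67} (2022), 77--143.
Our references and comparisons are to the preprint arXiv:2002.11285.

\bibitem{MSSU}
T.~Miyazaki, F.~Sato, K.~Sugiyama and T.~Ueno,
Converse theorems for automorphic distributions and Maass forms of level $N$,
\emph{Res. Number Theory} \textbf{6} (2020), Paper No.~6; arXiv:1905.04909.

\bibitem{RSV}
A.~Roy, J.~Sahoo and A.~Vatwani,
Equivalence between the functional equation and Vorono\"{\i}-type summation
identities for a class of $L$-functions,
preprint (2026), arXiv:2604.02803.

\bibitem{Silva}
J.~Sebasti\~ao e Silva,
Les fonctions analytiques comme ultra-distributions dans le calcul
op\'erationnel,
\emph{Math. Ann.} \textbf{136} (1958), 58--96.

\bibitem{Suzuki}
T.~Suzuki,
Distributions with automorphy and Dirichlet series,
\emph{Nagoya Math. J.} \textbf{73} (1979), 157--169.

\end{thebibliography}

\end{document}
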